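\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\AA{\mathcal{A}}
\def\KK{\mathcal{K}}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\Ms{\mathsf{M}}
\def\Ns{\mathsf{N}}
\def\Cb{\mathbf{C}}
\def\Rb{\mathbb{R}}

\begin{document}

\title{\textbf{Pair correlators and the decay of correlations\\ of the Airy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point distributions of the Airy$_1$ and Airy$_2$ processes are expanded in determinants of a pair correlator attached to the Tracy--Widom $\tau$-functions. For the Airy$_1$ process, a Christoffel--Darboux relation and a WKB analysis of the associated linear system give an asymptotic equivalent of the covariance at distance $u$, including the constant factor. Earlier bounds determined it up to a factor $e^{O(u^2)}$. For the Airy$_2$ process, the covariance is shown to be the Laplace transform of an entire function. Loop equations express every Taylor coefficient of this function through the moments of the Tracy--Widom law. This extends to all orders the structure found by Shinault and Tracy up to order ten, and shows that their expansion determines the covariance exactly.
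\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

The height fluctuations of a one-dimensional interface in the Kardar--Parisi--Zhang class are described by a stationary process that depends on the initial geometry. Curved interfaces lead to the Airy$_2$ process $\AA_2$ \cite{PS,Jo}, and flat ones to the Airy$_1$ process $\AA_1$ \cite{Sa,BFPS}. Their one-point laws are the Tracy--Widom distributions \cite{TW2,TW1,FS}. The next basic quantity is the covariance, which has been measured in liquid crystal experiments \cite{TS}. Its behaviour at large distance is very different in the two cases.

For $\AA_1$, superexponential decay was observed numerically by Bornemann, Ferrari and Pr\"ahofer \cite{BFP}. Basu, Busani and Ferrari \cite{BBF} identified the leading exponent by proving that, for some $c,c'>0$ and all $u>1$,
\be\label{BBF}
e^{-cu\log u}\,e^{-\frac43u^3}\le \Cov(\AA_1(0),\AA_1(u))\le e^{c'u^2}e^{-\frac43u^3}.
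\ee
Their upper bound uses geodesics in last passage percolation. Their lower bound combines the FKG inequality with an estimate of the joint distribution at large positive levels. These are the best bounds known to us, and they leave open even the sign of the second term in the exponent.

For $\AA_2$ the decay is of order $u^{-2}$ \cite{PS}. The expansion of the joint distribution through order $u^{-4}$ is due to Adler and van Moerbeke \cite{AvM} and Widom \cite{Wi}. Shinault and Tracy \cite{ST} showed that all its coefficients can be written in terms of Painlev\'e II. Through order $u^{-10}$ they found much more: the coefficients are bilinear in the derivatives of the Tracy--Widom distribution, so that those of the covariance involve only its moments. Whether this persists at every order was left open.

In the present work we settle both questions. Our proofs resemble, and borrow terminology from, the scheme by which Alexandrov, Chapuy, Eynard and Harnad \cite{ACEH} treated weighted Hurwitz numbers (see also \cite{BE}). There, all correlators of a $\tau$-function are reduced to one pair correlator, which is controlled through its Christoffel--Darboux form, a finite linear differential system and loop equations. Here the $\tau$-function is the one-point law, and the steps are as follows.
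\begin{itemize}
\item[1.] The joint distribution is written as a series whose $n$-th term is a product of two $n\times n$ determinants of the pair correlator, integrated over spectral parameters.
\item[2.] For $\AA_1$, only $n=1$ matters. The pair correlator is put in Christoffel--Darboux form, in terms of solutions of a rank two linear system.
\item[3.] A WKB analysis of these solutions, uniform far into the lower tail, reduces the covariance to a Laplace integral.
\item[4.] For $\AA_2$, every $n$ contributes. The determinants are converted into bosonic correlators, which are then computed recursively from loop equations.
\end{itemize}

\subsection{Main result}

Let $F_1$ and $F_2$ be the GOE and GUE Tracy--Widom distributions, and $q$ the Hastings--McLeod solution of Painlev\'e II. For $i=1,2$ and $u>0$, put
\be
\PP_i(u;s_1,s_2):=\mathbb P\big(\AA_i(0)\le s_1,\ \AA_i(u)\le s_2\big).
\ee
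The one-point distributions are $\tau_1(s):=F_1(2s)$ and $\tau_2(s):=F_2(s)$.

\begin{theorem}\label{thm1}
As $u\to\infty$,
\be\label{main1}
\Cov(\AA_1(0),\AA_1(u))\sim
\frac{e^{\frac92+\zeta'(-1)}}{2^{67/12}\,(2u)^{81/16}}\,
\exp\Big(-\tfrac43u^3+\tfrac43(2u)^{3/2}-4(2u)^{3/4}\Big),
\ee
where $\zeta$ is the Riemann zeta function. For fixed $s_1,s_2\in\Rb$,
\be\label{main1b}
\frac{\PP_1(u;s_1,s_2)}{\tau_1(s_1)\tau_1(s_2)}-1\sim
\frac{H(s_1)H(s_2)}{16\pi u^4}\,e^{-\frac43u^3-2u(s_1+s_2)},
\ee
where $H(s):=\big(s+q(2s)^2-q'(2s)\big)\exp\big(-\int_{2s}^\infty q\big)$ is positive.
\end{theorem}

\begin{theorem}\label{thm2}
There are functions $c_r(s_1,s_2)$, $r=2,4,6,\dots$, with the following properties.
\begin{itemize}
\item[(a)] The series $\rho(\omega;s_1,s_2):=\sum_r c_r(s_1,s_2)\,\omega^{r-1}/(r-1)!$ is entire in $\omega$, and for every $u>0$
\be\label{main2}
\PP_2(u;s_1,s_2)=F_2(s_1)F_2(s_2)+\int_0^\infty e^{-u\omega}\rho(\omega;s_1,s_2)\,d\omega .
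\ee
\item[(b)] Each $c_r$ is a finite sum of terms $F_2^{(j)}(s_1)F_2^{(k)}(s_2)$, $j,k\ge1$, with coefficients in $\mathbb Q[s_1,s_2]$. It is given by \eqref{boson_formula} and the recursion \eqref{loop}.
\item[(c)] The number $\gamma_r:=\iint c_r\,ds_1ds_2$ is a rational polynomial of degree at most two in the moments $\mu_j:=\int s^j\,dF_2(s)$. The series $\sum_r\gamma_r\,\omega^{r-1}/(r-1)!$ is entire, and its Laplace transform at $u>0$ is $\Cov(\AA_2(0),\AA_2(u))$. For every even $R$,
\be
\Cov(\AA_2(0),\AA_2(u))=\sum_{r<R}\gamma_r\,u^{-r}+O(u^{-R}),\qquad u\to\infty .
\ee
\end{itemize}
\end{theorem}

\begin{remark}
Neither bound in \eqref{BBF} has the correct second term. The proof shows that the Airy$_1$ covariance comes from levels $s_1,s_2=-\sqrt{2u}+O(u^{-1/4})$, deep in the lower tail. This is why \eqref{main1} cannot be obtained by integrating \eqref{main1b}, and why it contains $\zeta'(-1)$.
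\end{remark}

\begin{remark}
Several ingredients are classical. The block factorization in Section \ref{sec:tau} is the starting point of \cite{Wi,BBF}. The dressing in Section \ref{sec:CD} is that of Gelfand, Levitan and Marchenko, applied to Fredholm determinants as in \cite{Dy,QR}. The linear system is a real form of the Flaschka--Newell pair \cite{FN}, whose relation to Airy resolvents appears in \cite{Ba}. Integrals like \eqref{gas} occur in supermatrix models \cite{AGM} and in formulae for TASEP \cite{Liu}, and Virasoro constraints for Fredholm determinants go back to \cite{ASvM}. Reductions of Airy resolvent matrix elements to derivatives of $F_2$ were computed case by case in \cite{ST,Bo}.
\end{remark}

\subsection{Outline}

Section \ref{sec:tau} recalls the two processes and gives the determinantal expansion. In Section \ref{sec:CD} the Christoffel--Darboux relation and the linear system for $\AA_1$ are derived. Section \ref{sec:WKB} contains the WKB estimates and the proof of Theorem \ref{thm1}. In Section \ref{sec:boson} the function $\rho$ is constructed and its coefficients are written in bosonic form. Section \ref{sec:loop} gives the loop equations, the proof of Theorem \ref{thm2}, and examples. The longer verifications are collected in the Appendix.

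\section{Airy processes and Tracy--Widom $\tau$-functions}\label{sec:tau}

\subsection{The $\tau$-functions}

The function $q$ solves $q''=xq+2q^3$, with $q\sim\Ai$ at $+\infty$, and \cite{TW2,TW1}
\be\label{TW}
F_2(x)=\exp\Big(-\int_x^\infty (y-x)q(y)^2dy\Big),\qquad
F_1(x)=F_2(x)^{1/2}\exp\Big(-\tfrac12\int_x^\infty q\Big).
\ee
We use the following known facts. The function $q$ is positive, and $q,q'$ decay faster than any exponential at $+\infty$. As $x\to-\infty$ one has $q(x)=\sqrt{-x/2}\,(1+O(|x|^{-3}))$, and this estimate may be differentiated \cite{HM,DZ}. In the same limit \cite{BBD},
\be\label{tails}
F_2(x)\sim \frac{2^{1/24}e^{\zeta'(-1)}}{|x|^{1/8}}\,e^{-\frac{|x|^3}{12}},\qquad
F_1(x)\sim \frac{2^{-11/48}e^{\zeta'(-1)/2}}{|x|^{1/16}}\,e^{-\frac{|x|^3}{24}-\frac{|x|^{3/2}}{3\sqrt2}} .
\ee

\begin{definition}
Set
\be
Q(s):=2q(2s),\qquad J(s):=\int_s^\infty Q,\qquad U:=Q^2-Q',\qquad b:=s+\tfrac14U .
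\ee
\end{definition}
Then $H=be^{-J}$ and $Q''=8sQ+2Q^3$. It follows from \eqref{TW} and this equation that
\be\label{Ub}
U=-2(\log\tau_1)'',\qquad b'=1-2Qb .
\ee
As $\sigma=-s\to+\infty$,
\be\label{asympQ}
Q\sim2\sigma^{1/2},\quad Q'\sim-\sigma^{-1/2},\quad U\sim4\sigma,\quad b\sim\tfrac14\sigma^{-1/2},\quad
e^{-J}\sim2^{-1/2}e^{-\frac43\sigma^{3/2}},
\ee
the last relation coming from $e^{-J}=F_1(2s)^2/F_2(2s)$. Hence
\be\label{tauH}
\tau_1H\sim D\,\sigma^{-9/16}e^{-\frac13\sigma^3-2\sigma^{3/2}},\qquad D:=2^{-67/24}e^{\zeta'(-1)/2}.
\ee
By \eqref{Ub}, $(be^{-2J})'=e^{-2J}$. Since $be^{-2J}$ vanishes at $-\infty$, both $b$ and $H$ are positive.

\subsection{Two-point distributions}

We drop the index $i$ in statements valid for both processes. The distribution $\PP(u;s_1,s_2)$ is the Fredholm determinant, defined by its series on $L^2(s_1,\infty)\oplus L^2(s_2,\infty)$, of a kernel
\be\label{block}
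\begin{pmatrix}A&-\Ns\\ \Ms&A\end{pmatrix},\qquad
\Ms(x,y)=\int g_\alpha(x)g_\alpha(y)\,d\mathfrak m(\alpha),\quad
\Ns(x,y)=\int \phi_\beta(x)\phi_\beta(y)\,d\mathfrak n(\beta).
\ee
For $\AA_2$ \cite{PS,Jo}, $A(x,y)=\int_0^\infty\Ai(x+\lambda)\Ai(y+\lambda)d\lambda$ and, for $\lambda,\nu>0$,
\be
g_\lambda(x)=\Ai(x+\lambda),\quad d\mathfrak m=e^{-u\lambda}d\lambda,\qquad
\phi_\nu(x)=\Ai(x-\nu),\quad d\mathfrak n=e^{-u\nu}d\nu .
\ee
For $\AA_1$ \cite{Sa,BFPS}, $A(x,y)=\Ai(x+y)$ and
\begin{align}
\Ms(x,y)&=\Ai(x+y+u^2)\,e^{-u(x+y)-\frac23u^3},\\
\Ns(x,y)&=(4\pi u)^{-1/2}e^{-(x-y)^2/4u}-\Ai(x+y+u^2)\,e^{u(x+y)+\frac23u^3}.
\end{align}
By Airy's integral, the two terms of $\Ns$ are the integrals of $\cos k(x-y)$ and $\cos(k(x+y)+k^3/3)$ against $\pi^{-1}e^{-uk^2}dk$ over $k>0$. So these kernels also have the form \eqref{block}, with
\begin{align}
g_w(x)&=e^{-wx}, & d\mathfrak m&=e^{w^3/3-uw^2}\tfrac{dw}{2\pi i}, & w&\in 2u+i\Rb,\\
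\phi_k(x)&=\sin(kx+k^3/6), & d\mathfrak n&=\tfrac2\pi e^{-uk^2}dk, & k&>0 .
\end{align}

In both cases $A$ is self-adjoint on $L^2(\Rb)$ with $\|A\|\le1$, and $\|\Ns\|\le2$. This follows from unitarity of the Fourier and Airy transforms. The restriction $A_s$ of $A$ to $L^2(s,\infty)$ is trace class, and $\det(1-A_s)=\tau(s)>0$ \cite{TW2,FS}. Thus $R_s:=(1-A_s)^{-1}$ exists. It equals $1+r_s$, where the kernel $r_s(x,y)$ is real, symmetric and smooth, and decays with its derivatives faster than any exponential in $x$ and $y$. In particular $R_s$ acts on bounded functions.

\subsection{Pair correlators and the determinantal expansion}

\begin{definition}
With the bilinear pairing $(g,h)_s:=\int_s^\infty gh$, the \emph{pair correlator} and the \emph{$n$-pair correlator} are
\be
\KK(s;\alpha,\beta):=(g_\alpha,R_s\phi_\beta)_s,\qquad
\KK_n(s;\boldsymbol\alpha,\boldsymbol\beta):=\tau(s)\det\big[\KK(s;\alpha_i,\beta_j)\big]_{i,j=1}^n .
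\ee
\end{definition}

The resolvent is large in the lower tail. The following bound shows that $\tau$ compensates for this.

\begin{lemma}\label{lem:wedge}
For all $n\ge0$ and $s\in\Rb$, $\ \tau(s)\,\|\Lambda^nR_s\|\le e^{\,n-\Tr A_s}$.
\end{lemma}
\begin{proof}
Let $a_j\in[-1,1)$ be the eigenvalues of $A_s$. Those of $\tau(s)\Lambda^nR_s$ are the products $\prod_{j\notin S}(1-a_j)$ with $|S|=n$. Use $1-a\le e^{-a}$ and $\sum_{j\in S}a_j\le n$.
\end{proof}

\begin{proposition}\label{prop:det}
We have $\PP(u;s_1,s_2)=\tau(s_1)\tau(s_2)+\sum_{n\ge1}\TT_n$, where
\be\label{Tn}
\TT_n:=\frac1{n!^2}\int\KK_n(s_1;\boldsymbol\alpha,\boldsymbol\beta)\,\KK_n(s_2;\boldsymbol\alpha,\boldsymbol\beta)\prod_{i=1}^nd\mathfrak m(\alpha_i)\,d\mathfrak n(\beta_i).
\ee
If $\|\Ms\|_1$ is the trace norm of $\Ms:L^2(s_1,\infty)\to L^2(s_2,\infty)$, then
\be\label{Tn_bound}
|\TT_n|\le e^{-\Tr A_{s_1}-\Tr A_{s_2}}\,\frac{(2e^2\|\Ms\|_1)^n}{n!}.
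\ee
\end{proposition}
The proof is given in Appendix \ref{A1}. Covariances will be computed from Hoeffding's identity
\be\label{hoeffding}
\Cov(\AA(0),\AA(u))=\iint_{\Rb^2}\big(\PP(u;s_1,s_2)-\tau(s_1)\tau(s_2)\big)\,ds_1ds_2 .
\ee

\section{The Christoffel--Darboux relation and the linear differential system}\label{sec:CD}

This section and the next concern $\AA_1$. Primes denote derivatives in $s$.

\subsection{The Christoffel--Darboux relation}

\begin{definition}
For a smooth function $g$ which, together with its derivatives, is bounded on right half-lines, put
\be
(Tg)(s):=g(s)+\int_s^\infty r_s(s,y)g(y)\,dy .
\ee
The \emph{Baker functions} are $f:=Tg_w$ and $\psi:=T\phi_k$.
\end{definition}

\begin{lemma}\label{lem:dress}
For such functions $g,h$, with $g$ exponentially decaying in the first identity,
\be
\frac d{ds}(g,R_sh)_s=-(Tg)(s)\,(Th)(s),\qquad (Tg)''=U\,Tg+T(g'').
\ee
\end{lemma}
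The proof is given in Appendix \ref{A2}. In particular,
\be\label{schrodinger}
f''=(U+w^2)f,\qquad \psi''=(U-k^2)\psi .
\ee

\begin{proposition}\label{prop:CD}
For $\operatorname{Re}w>0$ and $k>0$,
\be\label{CD}
\KK(s;w,k)=\frac{f(s)\psi'(s)-f'(s)\psi(s)}{w^2+k^2}.
\ee
\end{proposition}
\begin{proof}
By Lemma \ref{lem:dress} and \eqref{schrodinger}, both sides have derivative $-f\psi$. Both vanish at $+\infty$.
\end{proof}

\subsection{The rank two system}

Put $\tilde b:=-b-Q'/2$ and
\be
\mathbf U:=\begin{pmatrix}-Q&k\\-k&Q\end{pmatrix},\qquad
\mathbf V:=\begin{pmatrix}-kQ/2&b+k^2/2\\ \tilde b-k^2/2&kQ/2\end{pmatrix}.
\ee

\begin{proposition}\label{prop:system}
The function $\psi$ is the first component of a real vector $\vec\Psi=(\psi,\varphi)^T$, smooth in $(s,k)\in\Rb^2$, such that
\be\label{system}
\partial_s\vec\Psi=\mathbf U\vec\Psi,\qquad \partial_k\vec\Psi=\mathbf V\vec\Psi,\qquad \vec\Psi\big|_{k=0}=(0,e^{-J})^T .
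\ee
\end{proposition}
The proof is given in Appendix \ref{A2}. The equation in $k$ is the important one. Its initial value is exponentially small as $s\to-\infty$, so it shows that $\psi$ is the recessive solution of \eqref{schrodinger}, and it fixes the normalization.

\section{WKB estimates and the Airy$_1$ covariance}\label{sec:WKB}

We use the variables
\be\label{scaling}
L:=2u,\qquad w=L+\frac{i\xi}{\sqrt u},\qquad k=\frac{\kappa}{\sqrt u},\qquad \sigma:=\max(-s,0),
\ee
in which
\be\label{measure}
d\mathfrak m(w)\,d\mathfrak n(k)=\frac{e^{-\frac43u^3}}{\pi^2u}\,e^{-\kappa^2-\xi^2-i\xi^3/(3u^{3/2})}\,d\xi\,d\kappa .
\ee
The letter $C$ denotes positive constants independent of $u,s,\kappa,\xi$, and $u$ is taken large.

\subsection{WKB form of the pair correlator}

\begin{lemma}\label{lem:WKB}
(a) For all $s\ge-3u$, $\kappa>0$ and $\xi\in\Rb$,
\be\label{WKBa}
|\KK(s;w,k)|\le Cu^{-3/2}(1+|\xi|)(1+\kappa^3)\,e^{\kappa^2/4}\,H(s)\,e^{-Ls+C\sigma^2/u}.
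\ee
(b) Fix $\kappa>0$, $\xi$ and $s_0$. As $u\to\infty$, uniformly for $-2\sqrt L\le s\le s_0$,
\be\label{WKBb}
\KK(s;w,k)\sim\frac kL\,H(s)\exp\Big(-ws+\frac1{2L}\int_s^\infty U\Big).
\ee
\end{lemma}
The proof, based on \eqref{CD} and \eqref{system}, is given in Appendix \ref{A3}.

\subsection{Reduction to a single pair}

\begin{proposition}\label{prop:onepair}
Let $G(w,k):=\int_{-3u}^\infty\tau_1(s)\KK(s;w,k)\,ds$. Then
\be\label{onepair}
\Cov(\AA_1(0),\AA_1(u))=\iint G(w,k)^2\,d\mathfrak m(w)\,d\mathfrak n(k)+O\big(e^{-\frac83u^3+24u^2}\big).
\ee
\end{proposition}
\begin{proof}
The norm of $g_w$ in $L^2(s,\infty)$ is $e^{-2us}/\sqrt{4u}$, and $\mathfrak m$ has total variation $e^{-4u^3/3}/\sqrt{4\pi u}$. Hence
\[
\|\Ms\|_1\le\varepsilon:=e^{-\frac43u^3-2u(s_1+s_2)} .
\]
If $s_1,s_2\ge-3u$ and $u\ge9$, then $\varepsilon\le1$. Since $\Tr A_s=\int_s^\infty\Ai(2x)dx$ is bounded, \eqref{Tn_bound} gives
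\be\label{T1}
\big|\PP_1-\tau_1(s_1)\tau_1(s_2)-\TT_1\big|\le C\varepsilon^2 .
\ee
The integral of $\varepsilon^2$ over $[-3u,\infty)^2$ is within the stated error. The integral of $\TT_1$ is the main term, Fubini's theorem being justified by \eqref{WKBa}.

On the rest of the plane, the Cauchy--Schwarz inequality bounds the integrand of \eqref{hoeffding} by $\prod_{i}\sqrt{\tau_1(s_i)(1-\tau_1(s_i))}$. By \eqref{tails}, this region contributes $O(e^{-(3u)^3/6})=O(e^{-9u^3/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For fixed $s$, \eqref{WKBb} reads $\KK\sim\frac12\kappa u^{-3/2}H(s)e^{-2us}$. Insert this in $\TT_1$, using \eqref{measure}, with \eqref{WKBa} for dominated convergence. Since $\int_0^\infty\!\int_\Rb\kappa^2e^{-\kappa^2-\xi^2}d\xi\,d\kappa=\pi/4$, formula \eqref{main1b} follows from \eqref{T1}.

We turn to the covariance. Put
\[
\Lambda:=L^{-49/32}\exp\big(\tfrac23L^{3/2}-2L^{3/4}\big).
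\]
We claim that
\begin{align}
u^{1/2}\Lambda^{-1}|G|&\le C(1+|\xi|)(1+\kappa^3)e^{\kappa^2/4},\label{Gbound}\\
u^{1/2}\Lambda^{-1}G&\longrightarrow D\sqrt\pi\,e^{13/4}\,\kappa\,e^{i\sqrt2\,\xi}\qquad(\kappa,\xi\text{ fixed}).\label{Glimit}
\end{align}
The range $s\ge-1$ is negligible by \eqref{WKBa}, because $\int_{-1}^\infty He^{-Ls}ds=O(e^L)$. For $1\le\sigma\le3u$, use \eqref{tauH} and substitute $\sigma=L^{1/2}+L^{-1/4}v$. We have
\begin{align*}
L\sigma-\tfrac13\sigma^3&=\tfrac23L^{3/2}-\tfrac13(\sigma-L^{1/2})^2(\sigma+2L^{1/2})\le\tfrac23L^{3/2}-\tfrac23v^2,\\
2\sigma^{3/2}&\ge2L^{3/4}+3v\qquad\text{(by convexity)},\\
\sigma^2/u&\le4+4L^{-3/2}v^2,\qquad (\sigma/L^{1/2})^{-9/16}\le C(1+|v|).
\end{align*}
For the last inequality, note that $|v|\ge L^{3/4}/2$ when $\sigma\le L^{1/2}/2$. By \eqref{WKBa}, the integrand of $u^{1/2}\Lambda^{-1}G$ in the variable $v$ is therefore bounded by the right side of \eqref{Gbound} times $e^{-v^2/2}$. This proves \eqref{Gbound} and permits passage to the limit under the integral.

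For fixed $v$,
\[
w\sigma-\tfrac13\sigma^3-2\sigma^{3/2}=\tfrac23L^{3/2}-2L^{3/4}-v^2-3v+i\sqrt2\,\xi+o(1).
\]
Also $\frac1{2L}\int_s^\infty U\sim\sigma^2/L\to1$ by \eqref{asympQ}. The algebraic factors are $k/L$ from \eqref{WKBb}, $DL^{-9/32}$ from \eqref{tauH}, and $L^{-1/4}$ from $d\sigma$. As $\int e^{-v^2-3v}dv=\sqrt\pi\,e^{9/4}$, we obtain \eqref{Glimit}.

By \eqref{measure} and \eqref{Gbound}, dominated convergence applies again. The main term of \eqref{onepair} is asymptotic to
\[
\frac{e^{-\frac43u^3}}{\pi^2u^2}\,\pi e^{13/2}D^2\Lambda^2\int_0^\infty\kappa^2e^{-\kappa^2}d\kappa\int_\Rb e^{-\xi^2+2\sqrt2\,i\xi}d\xi
=e^{9/2}D^2\Lambda^2L^{-2}e^{-\frac43u^3}.
\]
This is the right side of \eqref{main1}, and the error in \eqref{onepair} is negligible in comparison. \qed

\section{Fermionic and bosonic functions of the Airy$_2$ process}\label{sec:boson}

From now on we consider $\AA_2$ and write $F:=F_2$. The $n$-pair correlators $\KK_n(s;\boldsymbol\lambda,\boldsymbol\nu)$ are entire in $\boldsymbol\lambda$ and $\boldsymbol\nu$.

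\subsection{The spectral density}

\begin{definition}
Let $\Delta_n$ be the simplex $\{\lambda_i,\nu_i\ge0,\ \sum_i(\lambda_i+\nu_i)=1\}$, with Lebesgue measure of total mass $1/(2n-1)!$. Define
\be\label{rho}
\rho(\omega;s_1,s_2):=\sum_{n\ge1}\frac{\omega^{2n-1}}{n!^2}\int_{\Delta_n}\KK_n(s_1;\omega\boldsymbol\lambda,\omega\boldsymbol\nu)\,\KK_n(s_2;\omega\boldsymbol\lambda,\omega\boldsymbol\nu),
\ee
and let $c_r(s_1,s_2)/(r-1)!$ be the coefficient of $\omega^{r-1}$ in $\rho$.
\end{definition}

\begin{proposition}\label{prop:rho}
The function $\rho$ is entire and odd in $\omega$, and \eqref{main2} holds for all $u>0$. For $0<\epsilon\le1$ there is a function $E_\epsilon\in L^1(\Rb)$ such that the quotient
\[
\frac{|\rho(\omega;s_1,s_2)|}{E_\epsilon(s_1)E_\epsilon(s_2)}
\]
is bounded on compact sets of complex $\omega$, and is $O(e^{2\epsilon\omega})$ for $\omega\ge0$, uniformly in $s_1,s_2$.
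\end{proposition}
The proof is given in Appendix \ref{A4}.

\subsection{From fermions to bosons}

\begin{definition}
A \emph{configuration} of size $d\ge0$ consists of points $z_1,\dots,z_d\in1+i\Rb$ and $w_1,\dots,w_d\in-1+i\Rb$. Its Cauchy matrix and power sums are
\be
\Cb:=\Big[\frac1{z_a-w_b}\Big]_{a,b=1}^d,\qquad p_k:=\sum_{a=1}^d\big(z_a^k-w_a^k\big).
\ee
In particular $p_0=0$. With $V(z):=z^3/3-sz$ and both lines oriented upwards, the \emph{bosonic correlator} of a function $\Phi$ of the configuration is
\be\label{gas}
\langle\Phi\rangle_s:=\sum_{d\ge0}\frac{(-1)^d}{d!^2}\int\Phi\,(\det\Cb)^2\prod_{a=1}^de^{V(z_a)-V(w_a)}\frac{dz_a\,dw_a}{(2\pi i)^2}.
\ee
\end{definition}
The weights $e^{V(z)}$ and $e^{-V(w)}$ have Gaussian decay, and $|\det\Cb|^2\le d^d$ by Hadamard's inequality. So \eqref{gas} converges absolutely, locally uniformly in $s$, whenever $\Phi$ is a polynomial in the $p_k$.

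\begin{lemma}\label{lem:boson}
We have $\langle1\rangle_s=F(s)$. Moreover, if
\be
\hat\KK(\lambda,\nu):=-\sum_{a,b=1}^de^{-\nu w_a}(\Cb^{-1})_{ab}\,e^{-\lambda z_b},
\ee
then $\KK_n(s;\boldsymbol\lambda,\boldsymbol\nu)=\big\langle\det[\hat\KK(\lambda_i,\nu_j)]_{i,j=1}^n\big\rangle_s$ as Taylor series in $\boldsymbol\lambda,\boldsymbol\nu$.
\end{lemma}

\begin{proposition}\label{prop:boson}
As formal series in $1/u$,
\be\label{boson_formula}
F(s_1)F(s_2)+\sum_{r\ge1}\frac{c_r(s_1,s_2)}{u^r}
=\Big\langle\!\Big\langle\exp\Big(\sum_{j,k\ge1}\frac{(j+k-1)!}{j!\,k!}\,\frac{p_j\,\tilde p_k}{(-u)^{j+k}}\Big)\Big\rangle\!\Big\rangle ,
\ee
where the double bracket applies $\langle\cdot\rangle_{s_1}$ to the variables $p_j$ and $\langle\cdot\rangle_{s_2}$ to the variables $\tilde p_k$.
\end{proposition}
Both statements are proved in Appendix \ref{A4}.

\section{Loop equations}\label{sec:loop}

\subsection{The recursion}

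\begin{proposition}\label{prop:loop}
For every polynomial $\Phi$ in $p_1,p_2,\dots$ we have $\langle p_1\Phi\rangle_s=-\partial_s\langle\Phi\rangle_s$ and, for all $\ell\ge-1$,
\be\label{loop}
\langle p_{\ell+3}\Phi\rangle_s=\Big\langle\Big(s\,p_{\ell+1}-\sum_{j=1}^{\ell-1}p_jp_{\ell-j}\Big)\Phi-\sum_{k\ge1}k\,p_{k+\ell}\frac{\partial\Phi}{\partial p_k}\Big\rangle_s .
\ee
Consequently, if $\Phi$ is a nonconstant monomial, $\langle\Phi\rangle_s$ is a finite combination of $F',F'',\dots$ with coefficients in $\mathbb Z[s]$.
\end{proposition}
\begin{proof}
The first identity follows from $\partial_sV(z)=-z$.

Denote the $2d$ points by $x_\alpha$, and put $e_\alpha=1$ for the $z$'s and $e_\alpha=-1$ for the $w$'s. By Cauchy's formula, the density in \eqref{gas} is
\[
W=\prod_{\alpha<\beta}(x_\alpha-x_\beta)^{2e_\alpha e_\beta}\prod_\alpha e^{e_\alpha V(x_\alpha)} .
\]
It has no poles on the contours and decays rapidly, so $\sum_\alpha\partial_{x_\alpha}(x_\alpha^{\ell+1}\Phi W)$ integrates to zero. The derivatives of $x_\alpha^{\ell+1}$ and of the first product give the factor
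\[
(\ell+1)\sum_\alpha x_\alpha^\ell+\sum_{\alpha\ne\beta}e_\alpha e_\beta\frac{x_\alpha^{\ell+1}-x_\beta^{\ell+1}}{x_\alpha-x_\beta}=\sum_{j=0}^\ell p_jp_{\ell-j}.
\]
The potential gives the factor $p_{\ell+3}-sp_{\ell+1}$, and the derivatives of $\Phi$ give $\sum_kkp_{k+\ell}\,\partial\Phi/\partial p_k$. Since $p_0=0$, summation over $d$ yields \eqref{loop}.

Give $p_k$ weight $k$. A monomial containing some $p_k$ with $k\ge2$ is reduced by \eqref{loop}, with $\ell=k-3$, to nonconstant monomials of smaller weight. The remaining monomials satisfy $\langle p_1^j\rangle_s=(-1)^jF^{(j)}$. The last assertion follows by induction on the weight.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Part (a) is contained in Proposition \ref{prop:rho}. For $r\ge1$, the coefficient of $u^{-r}$ in the exponential in \eqref{boson_formula} is a rational combination of products of a nonconstant monomial in $p$ and one in $\tilde p$. So (b) follows from Proposition \ref{prop:loop}.

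By \eqref{TW} and \eqref{tails}, the derivatives $F^{(j)}$, $j\ge1$, decay faster than any exponential at both ends. Integration by parts shows that $\int s^aF^{(j)}ds$ is an integer multiple of a moment, with $\mu_0=1$. This gives the form of $\gamma_r$.

The bounds in Proposition \ref{prop:rho} show that $\varrho(\omega):=\iint\rho\,ds_1ds_2$ is entire, with Taylor coefficients $\gamma_r/(r-1)!$. They also show that $\varrho(\omega)=O(e^{\delta\omega})$ on $\omega\ge0$ for every $\delta>0$. By \eqref{hoeffding}, \eqref{main2} and Fubini's theorem, the covariance is the Laplace transform of $\varrho$. Watson's lemma gives the expansion. \qed

\subsection{Examples and further comments}

The first cases of the recursion are
\[
\langle p_1\rangle=-F',\quad\langle p_2\rangle=0,\quad\langle p_3\rangle=-sF',\quad\langle p_2^2\rangle=2F',\quad\langle p_5\rangle=-s^2F'-F''.
\]
They give $c_2=F'(s_1)F'(s_2)$ and $c_4=(s_1+s_2)F'(s_1)F'(s_2)+\frac12F''(s_1)F''(s_2)$.

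For the covariance one needs only $I(\Phi):=\int\langle\Phi\rangle_s\,ds$. This vanishes on every monomial divisible by $p_1$, other than $p_1$ itself. By the symmetry $(z,w)\mapsto(-w,-z)$, it also vanishes on monomials with an odd number of factors of even index. The values needed through order $u^{-12}$ are
\begin{gather*}
I(p_1)=-1,\quad I(p_3)=-\mu_1,\quad I(p_5)=-\mu_2,\quad I(p_7)=-\mu_3-1,\\
I(p_9)=-\mu_4-8\mu_1,\quad I(p_{11})=-\mu_5-30\mu_2,\quad I(p_2^2)=2,\quad I(p_2p_4)=4\mu_1,\\
I(p_3^2)=2\mu_1,\quad I(p_2p_6)=6\mu_2,\quad I(p_4^2)=8\mu_2,\quad I(p_3p_5)=4\mu_2 .
\end{gather*}
From \eqref{boson_formula} we recover the coefficients of \cite{ST},
\begin{gather*}
\gamma_2=1,\qquad\gamma_4=2\mu_1,\qquad\gamma_6=2\mu_2+\tfrac{10}3\mu_1^2,\qquad\gamma_8=2\mu_3+14\mu_1\mu_2+\tfrac{13}2,\\
\gamma_{10}=2\mu_4+24\mu_1\mu_3+\tfrac{126}5\mu_2^2+116\mu_1,
\end{gather*}
and obtain the next one,
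\be
\gamma_{12}=2\mu_5+\tfrac{110}3\mu_1\mu_4+132\mu_2\mu_3+514\mu_2+\tfrac{7070}9\mu_1^2 .
\ee

\begin{remark}
Theorem \ref{thm1} gives no rate for the relative error in \eqref{main1}. For moderate $u$, the integral in \eqref{onepair} should be the better approximation. We have not considered three or more points.
\end{remark}

\appendix
\section{Appendices: Proofs}

\subsection{Section \ref{sec:tau}}\label{A1}

\begin{proof}[Proof of Proposition \ref{prop:det}]
First restrict both half-lines to $x<\Theta$. The blocks of \eqref{block} are then smooth kernels on compact intervals, hence trace class. For large $\Theta$, the Schur complement formula gives
\be\label{schur}
\det(1-A_{s_1})\det(1-A_{s_2})\det(1+Z),\qquad Z:=R_{s_1}\Ns R_{s_2}\Ms,
\ee
for the restricted determinant, all operators being restricted as well.

Now let $\Theta\to\infty$. On $[\min(s_1,s_2),\infty)^2$ the kernels $A$ and $\Ms$ are $O(e^{-x-y})$, and $\Ns$ is bounded. After conjugating the second component by $1+x^2$, every entry of \eqref{block} is $O((1+y^2)^{-1})$. By Hadamard's inequality, the restricted Fredholm series converges to $\PP$. The restrictions of $A$ and $\Ms$ converge in trace norm, and those of $\Ns$ converge strongly. So the restricted $Z$ converges in trace norm, and $\PP$ equals \eqref{schur} without restriction.

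Write $\det(1+Z)=\sum_n\Tr\Lambda^nZ$. Inserting the integral for $\Ms$ gives
\[
\Tr\Lambda^nZ=\frac1{n!}\int\det\big[(R_{s_1}g_{\alpha_i},\Ns R_{s_2}g_{\alpha_j})_{s_1}\big]\prod_id\mathfrak m(\alpha_i).
\]
The functions $R_sg_\alpha$ are bounded in $L^1(s,\infty)$, the $\phi_\beta$ are uniformly bounded, and $\mathfrak m,\mathfrak n$ have finite total variation. We may thus insert the integral for $\Ns$ and apply Andr\'eief's identity, which gives $\tau(s_1)\tau(s_2)\Tr\Lambda^nZ=\TT_n$. Finally,
\[
|\Tr\Lambda^nZ|\le\|\Lambda^nR_{s_1}\|\,\|\Lambda^nR_{s_2}\|\,2^n\|\Ms\|_1^n/n!,
\]
and \eqref{Tn_bound} follows from Lemma \ref{lem:wedge}.
\end{proof}

\subsection{Section \ref{sec:CD}}\label{A2}

\begin{proof}[Proof of Lemma \ref{lem:dress}]
We use the standard identities $\partial_sr_s(x,y)=-r_s(x,s)r_s(s,y)$ and $(\log\tau_1)'=r_s(s,s)$. Differentiating
\[
(g,R_sh)_s=\int_s^\infty gh+\int_s^\infty\!\!\int_s^\infty g(x)r_s(x,y)h(y)\,dx\,dy
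\]
produces four terms, whose sum is $-(Tg)(Th)$.

Let $\Gamma(s,y):=r_s(s,y)$ and $\Box:=\partial_s^2-\partial_y^2$. By \eqref{Ub}, $-2\frac d{ds}\Gamma(s,s)=U$. Two integrations by parts therefore give
\be\label{box}
(Tg)''(s)-T(g'')(s)=U(s)g(s)+\int_s^\infty\Box\Gamma(s,y)\,g(y)\,dy .
\ee
Take $g=\Ai(\cdot+x)$. The resolvent equation says that $Tg(s)=\Gamma(s,x)$, and differentiating it in $x$ gives $T(g'')(s)=\partial_x^2\Gamma(s,x)$. Then \eqref{box} reads
\[
(1-A_s)\,\Box\Gamma(s,\cdot)=U(s)\Ai(s+\cdot).
\]
Hence $\Box\Gamma=U\Gamma$, and the right side of \eqref{box} equals $U\,Tg$ for every $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system}]
Let $\theta:=ks+k^3/6$. Iteration from $+\infty$ gives a solution $\vec\Psi$ of $\partial_s\vec\Psi=\mathbf U\vec\Psi$, smooth in $k$, such that $\vec\Psi-(\sin\theta,\cos\theta)^T$ and its $k$-derivative decay faster than any exponential as $s\to+\infty$. At $k=0$ it is $(0,e^{-J})^T$.

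Its first component solves the second equation in \eqref{schrodinger}. The difference $\delta$ between this component and $T\phi_k$ is a solution that decays rapidly together with its derivative. So $|\delta(s)|\le\int_s^\infty(y-s)|U\delta|\,dy$, and $\delta=0$ by Gronwall's lemma.

The equation $Q''=8sQ+2Q^3$ gives $b'=1-2Qb$ and $\tilde b'=-1+2Q\tilde b$. Together with $b+\tilde b=-Q'/2$, these are the entries of
\[
\partial_k\mathbf U-\partial_s\mathbf V+[\mathbf U,\mathbf V]=0 .
\]
Therefore $\vec Y:=\partial_k\vec\Psi-\mathbf V\vec\Psi$ solves $\partial_s\vec Y=\mathbf U\vec Y$. It tends to $0$ at $+\infty$, because $\partial_k\theta=s+k^2/2$. The symmetric part of $\mathbf U$ has norm $Q$, which is integrable at $+\infty$. Hence $\vec Y=0$.
\end{proof}

\subsection{Section \ref{sec:WKB}}\label{A3}

\begin{proof}[Proof of Lemma \ref{lem:WKB}]
For $s\ge-3u$, \eqref{asympQ} and the positivity of $b$ give
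\be\label{crude}
|U|\le C(1+\sigma),\quad\int_s^\infty|U|\le C(1+\sigma^2),\quad Q\le C\sqrt u,\quad|Q'|\le C,\quad b\ge C^{-1}u^{-1/2}.
\ee

\emph{The function $f$.} Write $f=e^{-ws}m$. Then $m''-2wm'=Um$, with $m\to1$ and $m'\to0$ at $+\infty$. Thus
\be\label{volterra}
m(s)=1+\int_s^\infty\frac{1-e^{-2w(y-s)}}{2w}\,Um\,dy,\qquad m'(s)=-\int_s^\infty e^{-2w(y-s)}\,Um\,dy .
\ee
Gronwall's lemma and \eqref{crude} give
\be\label{mbound}
|m|\le Ce^{C\sigma^2/u},\qquad|m'|\le C\,\frac{1+\sigma}u\,e^{C\sigma^2/u}.
\ee
For $s\ge-2\sqrt L$ this means $m=O(1)$ and $m'=O(u^{-1/2})$. In that range \eqref{volterra} becomes $m=1+O(u^{-3/2})+\frac1{2w}\int_s^\infty Um$. A second application of Gronwall's lemma gives
\be\label{mWKB}
m=\exp\Big(\frac1{2w}\int_s^\infty U\Big)+O(u^{-3/2}).
\ee

\emph{The function $\psi$.} The symmetric part of $\mathbf V$ has norm at most $kQ/2+|Q'|/4$. By \eqref{system} and \eqref{crude}, for $0\le l\le k$,
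\be\label{Psibound}
|\vec\Psi(l)|\le e^{-J}\exp\big(\tfrac14k^2Q+\tfrac14k|Q'|\big)\le Ce^{-J}e^{\kappa^2/4},
\ee
where the argument is the spectral parameter. The two rows of the equation in $k$ integrate to
\begin{align}
\psi(k)&=\int_0^ke^{-(k^2-l^2)Q/4}\big(b+\tfrac12l^2\big)\varphi(l)\,dl,\label{psiint}\\
\varphi(k)&=e^{k^2Q/4-J}+\int_0^ke^{(k^2-l^2)Q/4}\big(\tilde b-\tfrac12l^2\big)\psi(l)\,dl .\label{phiint}
\end{align}
In particular $|\psi|\le Ce^{-J}e^{\kappa^2/4}(kb+k^3)$.

\emph{The pair correlator.} Since $\psi'=k\varphi-Q\psi$, formula \eqref{CD} takes the form
\be\label{Kform}
\KK=\frac{e^{-ws}}{w^2+k^2}\Big(km\varphi+\big((w-Q)m-m'\big)\psi\Big).
\ee
Here $|w^2+k^2|=|w+ik||w-ik|\ge4u^2$ and $|w|\le2u(1+|\xi|)$. Inserting \eqref{mbound} and the bounds on $\varphi$ and $\psi$, we get
\[
|\KK|\le Cu^{-3/2}(1+|\xi|)(1+\kappa^3)e^{\kappa^2/4}\,(b+u^{-1})\,e^{-J-Ls+C\sigma^2/u}.
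\]
As $u^{-1}\le Cb$ and $H=be^{-J}$, this proves (a).

Now fix $\kappa$ and $\xi$, and let $-2\sqrt L\le s\le s_0$. In this range $\tilde b$ is bounded, while $Q$ and $1/b$ are $O(u^{1/4})$. So $k^2Q\to0$ and $k^2=o(b)$. By \eqref{Psibound} and \eqref{phiint}, $\varphi(l)\sim e^{-J}$ uniformly for $0\le l\le k$. Then \eqref{psiint} gives $\psi\sim kH$. It follows that $k\varphi/\psi=O(u^{1/4})$, so the term $wm\psi$ dominates in \eqref{Kform}, and $\KK\sim e^{-ws}m\psi/L$. Together with \eqref{mWKB}, this proves (b).
\end{proof}

\subsection{Section \ref{sec:boson}}\label{A4}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
Let $0<\delta\le1$ and $\lambda\in\mathbb C$. Apply Plancherel's theorem to
\[
\Ai(x+\lambda)=\int_{\delta+i\Rb}e^{z^3/3-(x+\lambda)z}\,\frac{dz}{2\pi i}.
\]
This gives
\[
\|\Ai(\cdot+\lambda)\|_{L^2(s,\infty)}\le e^{-\delta s}\|e^{\delta x}\Ai(x+\lambda)\|_{L^2(\Rb)}
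\le C\delta^{-1/4}\exp\Big(-\delta s+\delta|\lambda|+\frac{(\operatorname{Im}\lambda)^2}{4\delta}\Big).
\]
Now $|\KK_n|$ is at most $F\|\Lambda^nR_s\|$ times a product of $2n$ such norms. Take $\delta=\epsilon/2n$ and use Lemma \ref{lem:wedge}. On $\Delta_n$ we find
\[
|\KK_n(s;\omega\boldsymbol\lambda,\omega\boldsymbol\nu)|\le(C_\epsilon n)^{n/2}\exp\Big(\frac{\epsilon|\omega|}2+\frac{n(\operatorname{Im}\omega)^2}{2\epsilon}\Big)E_\epsilon(s),\qquad E_\epsilon(s):=e^{-\epsilon s-\Tr A_s}.
\]
The trace $\Tr A_s=\int_s^\infty(x-s)\Ai(x)^2dx$ is positive and grows like a positive multiple of $|s|^{3/2}$ as $s\to-\infty$. So $E_\epsilon$ is integrable.

The $n$-th term of \eqref{rho} is thus bounded by
\[
\frac{(C_\epsilon n)^n|\omega|^{2n-1}}{n!^2\,(2n-1)!}\,e^{\epsilon|\omega|+n(\operatorname{Im}\omega)^2/\epsilon}\,E_\epsilon(s_1)E_\epsilon(s_2).
\]
Since $n^n\le e^nn!$, the series converges locally uniformly, and both stated bounds follow.

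In \eqref{Tn}, put $\omega=\sum_i(\lambda_i+\nu_i)$ and integrate over the simplex first. This identifies $\TT_n$ with the Laplace transform of the $n$-th term of \eqref{rho}. Summing over $n$, with $\epsilon<u/2$, gives \eqref{main2}.

Finally, the symmetry of $R_s$ gives $\KK(s;-\lambda,-\nu)=\KK(s;\nu,\lambda)$. As $\Delta_n$ is invariant under $\boldsymbol\lambda\leftrightarrow\boldsymbol\nu$, each integral in \eqref{rho} is even in $\omega$. Hence $\rho$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boson}]
Let $\Pi(z,w):=\sum_{i=1}^n\epsilon_iz^{j_i}w^{k_i}$. With the contours of \eqref{gas}, define
\[
A^\Pi(x,y):=\iint e^{z^3/3-xz-w^3/3+yw}\Big(\frac1{z-w}+\Pi(z,w)\Big)\frac{dz\,dw}{(2\pi i)^2}.
\]
Then
\[
A^\Pi(x,y)=A(x,y)+\sum_i\epsilon_i(-1)^{j_i}\Ai^{(j_i)}(x)\Ai^{(k_i)}(y).
\]
Write $\boldsymbol\Pi:=[\Pi(z_a,w_b)]$. Expanding the determinant, we have
\[
\det[A^\Pi(x_a,x_b)]_{a,b=1}^d=\int\det(\Cb+\boldsymbol\Pi)\prod_ae^{(z_a^3-w_a^3)/3-x_a(z_a-w_a)}\frac{dz_a\,dw_a}{(2\pi i)^2}.
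\]
Integration over all $x_a>s$ produces $\prod_ae^{-s(z_a-w_a)}/(z_a-w_a)$. After antisymmetrization in the $w_a$, the product of the denominators becomes $\det\Cb/d!$. Therefore
\be\label{pert}
\det(1-A^\Pi)_{L^2(s,\infty)}=\big\langle\det(1+\Cb^{-1}\boldsymbol\Pi)\big\rangle_s .
\ee
The series converges absolutely, locally uniformly in the $\epsilon_i$, by Hadamard's inequality applied to $\Cb$ and $\Cb+\boldsymbol\Pi$. For $\Pi=0$ it gives $\langle1\rangle_s=F$.

On both sides of \eqref{pert} the perturbation has rank at most $n$. Extracting the coefficient of $\epsilon_1\cdots\epsilon_n$ gives
\[
(-1)^nF\det\big[\big((-1)^{j_i}\Ai^{(j_i)},R_s\Ai^{(k_l)}\big)_s\big]_{i,l=1}^n
=\Big\langle\det\Big[\sum_{a,b}w_a^{k_l}(\Cb^{-1})_{ab}\,z_b^{j_i}\Big]_{i,l=1}^n\Big\rangle_s .
\]
Multiply by $(-1)^n\prod_i(-\lambda_i)^{j_i}(-\nu_i)^{k_i}/(j_i!\,k_i!)$ and sum over the exponents to obtain the lemma.
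\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boson}]
By \eqref{rho}, $c_r$ is the coefficient of $u^{-r}$ obtained by replacing the $\KK_n$ in \eqref{Tn} by their Taylor series and integrating term by term. Only finitely many $n$, and finitely many Taylor coefficients, contribute to each $r$. By Lemma \ref{lem:boson}, the left side of \eqref{boson_formula} is therefore the double bracket of the expansion in $1/u$ of
\[
\Xi:=\sum_{n\ge0}\frac1{n!^2}\int_{\Rb_+^{2n}}\det[\hat\KK(\lambda_i,\nu_j)]\,\det[\hat\KK^{\sim}(\lambda_i,\nu_j)]\prod_ie^{-u(\lambda_i+\nu_i)}d\lambda_i\,d\nu_i .
\]
Here $\hat\KK$ and $\hat\KK^\sim$ belong to two configurations $(z,w)$ and $(\tilde z,\tilde w)$, with Cauchy matrices $\Cb$ and $\tilde\Cb$.

For fixed configurations the sum is finite, and the integrals converge for large $u$. Put
\[
\mathbf X:=\Big[\frac1{u+z_a+\tilde z_b}\Big],\qquad \mathbf Y:=\Big[\frac1{u+\tilde w_a+w_b}\Big].
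\]
The Andr\'eief and Cauchy--Binet identities give
\[
\Xi=\det\big(1+\Cb^{-1}\mathbf X(\tilde\Cb^T)^{-1}\mathbf Y\big)
=\frac1{\det\Cb\,\det\tilde\Cb}\det\begin{pmatrix}\Cb&\mathbf X\\-\mathbf Y&\tilde\Cb^T\end{pmatrix}.
\]
The last matrix is itself a Cauchy matrix, with row variables $(z,-u-\tilde w)$ and column variables $(w,-u-\tilde z)$. Hence
\[
\Xi=\prod_{a,b}\frac{(u+z_a+\tilde w_b)(u+w_a+\tilde z_b)}{(u+z_a+\tilde z_b)(u+w_a+\tilde w_b)} .
\]
Expand $\log\Xi$ in powers of $1/u$. Since $p_0=\tilde p_0=0$, the result is the exponent in \eqref{boson_formula}.
\end{proof}

\end{document}
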